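\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\title[Stability of the singular set]{On the stability of the singular set of minimizing harmonic maps into arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hq}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
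\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\begin{document}

\begin{abstract}
We study how the singular set of a minimizing harmonic map into a closed Riemannian manifold $\cN$ responds to perturbations, in every dimension $n\ge3$. We show that:
\begin{enumerate}
\item Hardt and Lin's stability theorem holds generically for every target. For a generic boundary map on the ball the minimizer $u$ is unique, and the measure $\cH^{n-3}\llcorner\sing u$ is stable under all small perturbations of the boundary map. If $\pi_1(\cN)$ is finite, this is true in the $W^{1,2}$ topology.
\item With no genericity assumption, the singular measure becomes upper semicontinuous once it is weighted by $e^{M\theta}$, where $\theta$ is the energy density and $M$ is large. The same holds for every quantitative stratum.
\item The linear law for the lower strata conjectured by Mazowiecka, Mi\'skiewicz and Schikorra is false, already for $n=4$ and $\cN=\Sp^2\times\Sp^2$.
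\end{enumerate}
The first two results use no classification of tangent maps, no analyticity and no topological obstruction to holes in the singular set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cN\subset\R^d$ be a smooth closed connected Riemannian manifold and let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain. A map $u\in W^{1,2}(\Omega,\cN)$ is a \emph{minimizing harmonic map}, or a \emph{minimizer}, if no $\cN$-valued map with the same trace has smaller energy $\int_\Omega|\nabla u|^2\dd x$. Such a map is smooth outside a relatively closed set $\sing u$, which consists of the points where the \emph{density}
\[
\theta_u(z)=\lim_{r\to0}\theta_u(z,r),\qquad \theta_u(z,r)=r^{2-n}\int_{B_r(z)}|\nabla u|^2\dd x,
\]
is positive. Schoen and Uhlenbeck \cite{SU1} proved that $\sing u$ has dimension at most $n-3$. Naber and Valtorta \cite{NV} proved that it is rectifiable and has locally finite $\cH^{n-3}$ measure. Their bound depends only on $n$, $\cN$ and the energy, and so it does not compare the singular sets of two nearby minimizers.

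For $\cN=\Sp^2$ such a comparison is available. In dimension three, Hardt and Lin \cite{HL} showed that the number of singular points of a unique minimizer does not change under small Lipschitz perturbations of the boundary map; see \cite{SLi} for Sobolev perturbations. Mazowiecka, Mi\'skiewicz and Schikorra \cite{MMS} extended this to all dimensions: the measure $\cH^{n-3}\llcorner\sing u$ is stable under $W^{1,n-1}$ perturbations, in the distance
\[
d_W(\mu,\nu)=\sup\Big\{\int\zeta\dd\mu-\int\zeta\dd\nu:\ |\zeta|\le1,\ |\nabla\zeta|\le1\Big\}.
\]
They also extended the linear law of Almgren and Lieb \cite{AL}, which bounds the size of the singular set by a boundary energy.

Two problems are left open in \cite{MMS}. The first is whether stability holds for any target other than $\Sp^2$ and $\Sp^3$. The second concerns the strata
\[
S_m(u)=\{z\in\sing u:\text{ no tangent map at $z$ is invariant along an $(m+1)$-plane}\}.
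\]
It is conjectured in \cite[Conjecture 10.7]{MMS} that, if $\pi_1(\cN)$ is finite and $u$ has trace $\vp$, then
\begin{equation}\label{eq:conj}
\cH^{n-k}(S_{n-k}(u))\le C\int_{\partial\Omega}|\nabla\vp|^{k-1}\dd\cH^{n-1},\qquad k=3,\dots,n,
\end{equation}
and a counterpart of the Naber--Valtorta bound for each stratum is proposed as a first step. We address both problems.

The stability proofs for $\Sp^2$ rest on the theorem of Brezis, Coron and Lieb \cite{BCL}: there is just one model singularity in $\R^3$, and it has nonzero degree. It can therefore neither split nor disappear. For other targets both things happen. The minimizers $\big(\frac{x}{|x|},\frac{x-a}{|x-a|}\big)$ from $B^3$ to $\Sp^2\times\Sp^2$ have two singular points for small $a\neq0$, and one for $a=0$. The singularity of the minimizer $(\frac x{|x|},0)$ from $B^7$ to $\Sp^7$ disappears when its boundary map is pushed into an open hemisphere \cite{JK}. In higher dimensions one must also allow for a singular set which is full of holes, and along which the tangent maps vary. Our first result is that, for every target, instability is nevertheless exceptional.

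\begin{theorem}\label{th:generic}
Let $B\subset\R^n$ be the unit ball, $n\ge3$, and let $\cX$ be one of the following complete metric spaces:
\begin{enumerate}
\item[(a)] $W^{1,2}(\partial B,\cN)$, where $\pi_1(\cN)$ is finite;
\item[(b)] $C^\infty(\partial B,\cN)$, where $\cN$ is arbitrary.
\end{enumerate}
Every $\vp$ in a dense $G_\delta$ subset of $\cX$ has a unique minimizer $u$, and this minimizer has the following property. If $\vp_i\to\vp$ in $\cX$ and $u_i$ is any minimizer with trace $\vp_i$, then
\[
d_W\big(\cH^{n-3}\llcorner\sing u_i,\ \cH^{n-3}\llcorner\sing u\big)\longrightarrow0,
\]
and every singular point of $u$ is a limit of singular points of $u_i$. In particular $\cH^{n-3}(\sing u_i)\to\cH^{n-3}(\sing u)$.
\end{theorem}

The maps $\vp_i$ need not be generic. For $n=3$ it follows that the number of singular points is locally constant on an open dense set of boundary maps. The exponent in (a) does not depend on the dimension, and stability is known to fail in $W^{1,p}$ for $p<2$, even when $\cN=\Sp^2$ \cite{MS}. A fuller statement, which covers the lower quantitative strata, is Theorem~\ref{th:full}.

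The main ingredient is a semicontinuity law which holds for all minimizers, in all domains. We state it for maps satisfying
\begin{equation}\label{eq:Lambda}
\theta_u(z,r)\le\Lambda\qquad\text{whenever }B_{2r}(z)\subset\Omega .
\end{equation}
If $\pi_1(\cN)$ is finite, every minimizer satisfies \eqref{eq:Lambda} with $\Lambda=\Lambda(n,\cN)$ \cite[Theorem 5.7]{MMS}. For $0\le m\le n-3$ and $0<\eps<1$, let $S_{m,\eps}(u)$ be the set of $z\in\Omega$ such that
\begin{equation}\label{eq:stratum}
r^{2-n}\int_{B_r(z)}|\nabla_Vu|^2\dd x\ge\eps\qquad\text{for every $(m+1)$-dimensional subspace $V$}
\end{equation}
and every $0<r<\eps\dist(z,\partial\Omega)$. Here $\nabla_Vu$ is the restriction of $\nabla u$ to $V$. These \emph{quantitative strata} are relatively closed, and their union over $\eps$ is $S_m(u)$. Moreover $S_{n-3,\eps}(u)=\sing u$ if $\eps$ is small in terms of $n,\cN,\Lambda$.

\begin{theorem}\label{th:usc}
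There is $M_0=M_0(n,\cN,\Lambda,\eps)$ with the following property. Let $u_i$ be minimizers which satisfy \eqref{eq:Lambda} and converge to $u$ in $W^{1,2}_\loc(\Omega)$. Then for all $0\le m\le n-3$, all $M\ge M_0$ and all nonnegative $\zeta\in C_c(\Omega)$,
\[
\limsup_{i\to\infty}\int_{S_{m,\eps}(u_i)}\zeta\,e^{M\theta_{u_i}}\dd\cH^m\le\int_{S_{m,\eps}(u)}\zeta\,e^{M\theta_u}\dd\cH^m .
\]
In particular, the measure $e^{M\theta_u}\,\cH^{n-3}\llcorner\sing u$ is upper semicontinuous in $u$ for large $M$.
\end{theorem}

Thus a perturbation can enlarge the singular set, by splitting it or by making it oscillate, only at the price of a definite loss of density. The point is that the constant in the inequality is exactly one. The example in $\Sp^2\times\Sp^2$ above shows that some weight is needed.

Our last result shows that the parameter $\eps$ cannot be removed for the lower strata.

\begin{theorem}\label{th:counter}
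\begin{enumerate}
\item There are a smooth solid torus $\Omega\subset\R^4$ and minimizers $u_\ell\colon\Omega\to\Sp^2\times\Sp^2$ whose traces converge in $C^\infty(\partial\Omega)$, while $\cH^0(S_0(u_\ell))\to\infty$. Hence \eqref{eq:conj} fails for $n=k=4$, and it fails with any $C^j$ norm of $\vp$ on the right.
\item For all $n\ge4$ and $0\le m\le n-4$ there are minimizers $u_\ell\colon B_1^n\to(\Sp^2)^{n-m-2}$ of bounded energy with $\cH^m(S_m(u_\ell)\cap B_{1/2})\to\infty$.
\end{enumerate}
\end{theorem}

Let us describe the closest earlier work. X.~Li \cite{XLi} has recently shown that, for analytic targets and generic smooth boundary maps, the links of \emph{isolated} singularities have the least possible Morse index. His results concern the first dimension in which singularities occur. Theorem~\ref{th:generic} holds in all dimensions and for all smooth targets, but it does not identify the tangent maps. The finer regularity theory of non-isolated singularities assumes that the singular set has no holes; see \cite{HS} for an account. For $m=0$, Theorem~\ref{th:usc} is an analogue of the semicontinuity of the singular capacity, introduced by Y.~Li and Wang \cite{LW} for isolated singularities of minimal hypersurfaces. For $m\geq1$ the sharp Reifenberg theorem of \cite{NV}, which is the tool used in \cite{MMS}, controls the part of the singular set of almost maximal density up to a small error. We need an error which is linear in the loss of density, and we must account for the rest of the singular set as well.

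Several of our tools are borrowed. The stopping time argument in Section~\ref{s:usc} follows the pattern of David and Semmes \cite{DS}, and \eqref{eq:affine} is an elementary form of the $L^2$ approximation theorem of \cite{NV}. Passing from semicontinuity to generic continuity goes back to Baire and Fort \cite{Fort}. The use of a smaller ball to obtain uniqueness is due to Almgren and Lieb \cite{AL}. The maximal function argument in Proposition~\ref{pr:tight} is in the spirit of Nguyen \cite{Ng}. Theorem~\ref{th:counter} combines the orthogonal complex structures of Gentili, Salamon and Stoppato \cite{GSS} with a four-dimensional form of Lin's null Lagrangian \cite{Lin}; the corresponding minimality theorem on closed manifolds is due to Bor, Hern\'andez-Lamoneda and Salvai \cite{BHS}.

\subsection{Outline of the article}
Section~\ref{s:prelim} collects the interior theory that we need. Theorem~\ref{th:usc} is proved in Section~\ref{s:usc}. In Section~\ref{s:bdry} we study minimizers with $W^{1,2}$ boundary maps near the boundary, and in Section~\ref{s:generic} we prove Theorem~\ref{th:generic}. Section~\ref{s:counter}, which can be read independently, contains the proof of Theorem~\ref{th:counter}. Section~\ref{s:final} discusses what remains open.

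\subsection{Notation}
We write $B_r(z)$ for open balls in $\R^n$ and $B^m_r(y)$ for open balls in $\R^m$. The Lebesgue measure of $E\subset\R^m$ is $|E|$, and $\omega_m=|B^m_1|$. For $m=0$ the measure is the counting measure and $\omega_0=1$. In interior statements a minimizer is only required to minimize on compactly contained subdomains. Boundary maps are denoted by $\vp,\psi$ and tangent maps by $\Phi,\Psi$. The part of the gradient tangent to the spheres centered at the origin is $\nabla_T$.

\section{Partial regularity and the quantitative strata}\label{s:prelim}

\subsection{Compactness and monotonicity}
We use the following facts from \cite{SU1,Lu,Si} freely. A sequence of minimizers with locally bounded energy has a subsequence which converges strongly in $W^{1,2}_\loc$ to a minimizer. If $u_i\to u$ in this sense and $z_i\to z$, then $\limsup\theta_{u_i}(z_i)\le\theta_u(z)$. There is $\eps_0(n,\cN)>0$ such that $\theta_u\ge\eps_0$ on $\sing u$. The set $S_m(u)$ has Hausdorff dimension at most $m$. Finally,
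\begin{equation}\label{eq:mono}
\theta_u(z,R)-\theta_u(z,r)=2\int_{B_R(z)\setminus B_r(z)}|x-z|^{-n}\,|(x-z)\cdot\nabla u|^2\dd x .
\end{equation}

For a minimizer $u$, which we omit from the notation, and for $\xi\in\R^n$, put
\begin{gather*}
q(z,r;\xi)=r^{2-n}\int_{B_r(z)}|\xi\cdot\nabla u|^2\dd x,\\
w(z,r)=r^{-n}\int_{B_r(z)}|(x-z)\cdot\nabla u|^2\dd x,\qquad W(z,\rho)=\int_\rho^1w(z,r)\,\frac{\mathrm dr}r .
\end{gather*}
Thus $q(z,r;\cdot)$ is a nonnegative quadratic form with trace $\theta_u(z,r)$. By \eqref{eq:mono} we have $w(z,r)=\frac12\int_0^r(s/r)^n\dd\theta_u(z,s)$. Fubini's theorem gives, for $0<\kappa,\rho\le1$,
\begin{equation}\label{eq:W}
W(z,0)\le\theta_u(z,1)-\theta_u(z),\qquad W(z,\rho)\le\theta_u(z,1)-\theta_u(z,\kappa\rho)+\kappa\,\theta_u(z,1).
\end{equation}
Also, since $r^nw(z,r)$ is nondecreasing,
\begin{equation}\label{eq:wW}
w(z,r)\le C(n)\int_r^{2r}w(z,s)\,\frac{\mathrm ds}s .
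\end{equation}
Let $p_1,p_2,p_3\in\overline B_{Ar}(z)$ and $c_1+c_2+c_3=0$. Then $\sum c_jp_j=-\sum c_j(x-p_j)$ for every $x$, and therefore
\begin{equation}\label{eq:affine}
q\Big(z,r;\sum_jc_jp_j\Big)\le C(n,A)\,r^2\sum_jc_j^2\,w\big(p_j,(A+1)r\big).
\end{equation}

\subsection{Quantitative strata}
We say that $z$ is \emph{$(m,\eps)$-singular up to scale $R$} if \eqref{eq:stratum} holds for $0<r<R$. This property passes to strong limits.

\begin{theorem}[{\cite[Theorem 1.4]{NV}}]\label{th:NV}
Let $u$ be a minimizer in $B_{2r}(z)$ whose rescaled energy is at most $\Lambda$ on every ball contained in $B_{2r}(z)$. The set of points of $B_r(z)$ which are $(m,\eps)$-singular up to scale $r$ is $m$-rectifiable, and its $\cH^m$ measure is at most $C(n,\cN,\Lambda,\eps)\,r^m$.
\end{theorem}

In \cite{NV} the strata are defined by the $L^2$ distance to $(m+1)$-symmetric maps. Our set is contained in one of theirs. Indeed, by compactness, if that distance is small enough on a ball, then \eqref{eq:stratum} fails on the concentric ball of half the radius.

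Compactness also gives the equality $S_{n-3,\eps}(u)=\sing u$ for small $\eps$. Otherwise we would find a minimizer in $B_1$ which is singular at $0$ and invariant along an $(n-2)$-plane, and its singular set would have dimension at least $n-2$.

\begin{lemma}[Cone splitting]\label{le:split}
Let $U$ be a minimizer in $\R^n$ with $\theta_U(z,r)\le\Theta$ for all $z$ and $r$. Assume that $P=\{\theta_U=\Theta\}$ is not empty. Then $P$ is an affine plane and $U$ is invariant along it. If $\dim P\ge m$ and $z$ is $(m,\eps)$-singular up to some scale, then $z\in P$ and $\dim P=m$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $(x-p)\cdot\nabla U=0$ for each $p\in P$. Subtracting two such identities shows that $U$ is invariant along the affine hull of $P$, which must then equal $P$. Each tangent map at $z$ is invariant along $P$ and in the direction $z-p$, where $p\in P$. By \eqref{eq:stratum} these directions span at most $m$ dimensions.
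\end{proof}

\section{Upper semicontinuity of the weighted singular measure}\label{s:usc}

\subsection{Outline}
By differentiation of measures it is enough to treat maps close to a tangent map of density $\Theta$ which is invariant along an $m$-plane. Most points of density close to $\Theta$ lie on a Lipschitz graph $K$ over a subset of that plane. We fill the holes of $K$ with points which, at all scales above the size of the hole, also look like points of density $\Theta$. The difference quotients of the filled graph form a martingale, and its increments are controlled by \eqref{eq:affine}. This bounds the excess area of $K$ by the loss of density along $K$, plus a small multiple of the measure of the holes. The singular points of low density have measure at most a fixed multiple of the measure of the holes. The weight absorbs both errors.

Throughout this section $m,\eps,\Lambda$ are fixed, and $C$, $c$ denote positive constants which depend only on $n,\cN,\Lambda,\eps$. We identify $\R^m$ with a subspace $L\subset\R^n$, with orthonormal basis $e_1,\dots,e_m$. The orthogonal projection onto $L$ is $\pi$, and vectors in $L^\perp$ are called vertical.

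A minimizer $v$ in $B_8$ is \emph{admissible} if $\theta_v(z,r)\le\Lambda$ whenever $B_r(z)\subset B_8$. We let $Z_v$ be the compact set of points of $\overline B_2$ which are $(m,\eps)$-singular up to scale $1$. Put
\[
T(z,r)=\sum_{j=1}^mq(z,r;e_j),\qquad\alpha=\eps/100 .
\]
If $z\in Z_v$, $r<1$ and $T(z,r)\le\alpha$, then \eqref{eq:stratum}, applied to $V=L\oplus\R\xi$, gives
\begin{equation}\label{eq:vert}
q(z,r;\xi)\ge\tfrac\eps2|\xi|^2\qquad\text{for vertical }\xi .
\end{equation}
For arbitrary $\xi$ it follows that $\frac\eps2|\xi-\pi\xi|^2\le2q(z,r;\xi)+2\alpha|\xi|^2$. Hence, under the same assumptions,
\begin{equation}\label{eq:horiz}
q(z,r;\xi)\le\alpha|\xi|^2\quad\Longrightarrow\quad|\xi|\le2|\pi\xi| .
\end{equation}

\subsection{Points of almost maximal density}
In the next two lemmas $v$ is admissible, $\Theta$ is a number such that
\[
\theta_v(z,1)\le\Theta+\eta\quad\text{for }|z|\le3,
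\]
and $Y$ is the compact set $\{z\in Z_v:\theta_v(z)\ge\Theta-\eta\}$.

Both proofs use the same limit. Take a sequence of such data with $\eta_j\to0$, $\Theta_j\to\Theta$, and rescale at points $z_j\in Z_{v_j}$ by factors $r_j\le\eta_j$. A subsequence converges to a minimizer $U$ in $\R^n$ with $\theta_U(\cdot,\cdot)\le\Theta$. The origin is $(m,\eps)$-singular for $U$ at all scales. Every limit of points of the rescaled sets $Y_j$ lies in $P=\{\theta_U=\Theta\}$.

\begin{lemma}[Filling]\label{le:fill}
For each $\sigma>0$ the following holds if $\eta$ is small in terms of $\sigma,n,\cN,\Lambda,\eps$. Let $z\in Y$ and $0<r\le\eta$ satisfy
\begin{equation}\label{eq:good}
\cH^m(Y\cap\overline B_r(z))\ge\sigma r^m,\qquad T(z,r)\le\alpha .
\end{equation}
Then for each $y\in B^m_r(\pi z)$ there is a point $p$ with $\pi p=y$, $|p-z|\le2r$ and $W(p,r)<\sigma$.
\end{lemma}

\begin{proof}
Suppose not, and pass to the limit as above. Then $0\in P$. If $\dim P<m$, then for each $t\in(0,1)$ and large $j$ the rescaled set $Y_j\cap\overline B_1$ is covered by $Ct^{1-m}$ balls of radius $t$. Theorem~\ref{th:NV} then gives $\sigma\le Ct$, which is false for small $t$. So $\dim P=m$ by Lemma~\ref{le:split}.

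The form $q(0,1;\cdot)$ of $U$ vanishes on $P$. By \eqref{eq:horiz}, $P$ is a graph over $L$ and $|\xi|\le2|\pi\xi|$ on $P$. Let $p_j$ be the point of $z_j+P$ over $y_j$, so that $|p_j-z_j|\le2r_j$. For fixed $\kappa$ we have $\theta_{v_j}(p_j,\kappa r_j)\to\Theta$. Thus $\limsup W(p_j,r_j)\le\kappa\Lambda$ by \eqref{eq:W}. For small $\kappa$ this is a contradiction.
\end{proof}

\begin{lemma}[Other singular points lie near holes]\label{le:holes}
The following holds if $\eta$ is small in terms of $n,\cN,\Lambda,\eps$. Let $K\subset Y$ be a compact set with $|p-p'|\le2|\pi p-\pi p'|$ for $p,p'\in K$. If $z\in Z_v$ and $0<\rho=\dist(z,K)\le\eta$, then
\[
|B^m_\rho(\pi z)\setminus\pi K|\ge c\rho^m .
\]
\end{lemma}

\begin{proof}
Suppose that this fails with $\eta_j\to0$ and $c_j\to0$, and rescale at $z_j$ by $\rho_j$. The points of $K_j$ over $B^m_{\rho_j}(\pi z_j)$ are within $5\rho_j$ of $z_j$. After rescaling, a subsequence of these sets converges in the Hausdorff distance to a compact set $K_\infty\subset P$ with $\pi K_\infty=\overline B{}^m_1$ and $\dist(0,K_\infty)\ge1$. Hence $\pi P=L$. By Lemma~\ref{le:split}, $\dim P=m$ and $0\in P$. So the origin is the only point of $P$ over $0\in L$, and $0\in K_\infty$. This is a contradiction.
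\end{proof}

\subsection{Local case}

\begin{proposition}\label{pr:local}
There is $M_0=M_0(n,\cN,\Lambda,\eps)$ with the following property. Let $v_i$ be admissible maps converging in $W^{1,2}(B_8)$ to a homogeneous minimizer $\Phi$ which is invariant along $L$. Assume that $0\in Z_\Phi$, and let $\Theta=\theta_\Phi(0)$. Then for $M\ge M_0$,
\[
\limsup_{i\to\infty}\int_{Z_{v_i}\cap B_1}e^{M(\theta_{v_i}-\Theta)}\dd\cH^m\le\omega_m .
\]
\end{proposition}

\begin{proof}
We shall choose a small $\sigma$, then $\eta\le\sigma/2$ as in Lemmas~\ref{le:fill} and~\ref{le:holes}, and then $M_0$. The constants $C,c$ do not depend on these choices.

Since $\Phi$ is homogeneous, $\theta_\Phi(z,r)\le\Theta$ for all $z,r$. By Lemma~\ref{le:split}, $Z_\Phi\subset L$. So there are numbers $h_i\to0$ such that, writing $v=v_i$, $h=h_i$ and $Z=Z_v$,
\begin{equation}\label{eq:h}
\begin{gathered}
\theta_v(z,1)\le\Theta+h\quad\text{for }|z|\le3,\qquad\quad\dist(z,L)\le h/4\quad\text{for }z\in Z,\\
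|q_v(y,r;\xi)-q_\Phi(0,1;\xi)|\le h|\xi|^2\quad\text{for }y\in B^m_2,\ h^2\le r\le1,\ \xi\in\R^n.
\end{gathered}
\end{equation}
We take $i$ so large that $H=\sqrt h$ is much smaller than $\eta$. Let $Y=\{z\in Z:\theta_v(z)\ge\Theta-\eta\}$. By \eqref{eq:W}, $W(z,0)\le2\eta\le\sigma$ for $z\in Y$. If $m=0$, then Step~1 below shows that $Y=K$ has at most one point, and Steps 2--5 are not needed.

\step{Step 1 (stopping time).}
Call a radius $r\in(0,h]$ \emph{good} for $z\in Y$ if \eqref{eq:good} holds, and \emph{bad} otherwise. Let $r(z)$ be the supremum of the bad radii, and $r(z)=0$ if there are none. We claim that
\begin{equation}\label{eq:cone}
|z-z'|\le2|\pi z-\pi z'|\qquad\text{if }z,z'\in Y\text{ and }|z-z'|>r(z).
\end{equation}
Let $r=|z-z'|$. If $r>h$, this follows from \eqref{eq:h}. Otherwise $r$ is good for $z$. By \eqref{eq:affine} and \eqref{eq:wW} we have $q(z,r;z-z')\le C\sigma r^2$, so \eqref{eq:horiz} applies if $\sigma$ is small.

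Define
\[
K=\{z\in Y:r(z)=0\},\qquad D(y)=\min\Big\{h,\ \inf_{z\in Y}\big(r(z)+|y-\pi z|\big)\Big\}.
\]
The function $D$ is $1$-Lipschitz on $L$. For fixed $r$, both conditions in \eqref{eq:good} are closed in $z$. Hence $K$ is compact and $\pi K=\{D=0\}$. By \eqref{eq:cone}, $K$ is a Lipschitz graph over $\pi K$. We write $K_1=K\cap\pi^{-1}(B^m_1)$ and
\[
a=\int_{K_1}(\Theta-\theta_v)_+\dd\cH^m,\qquad b=|B_1^m\setminus\pi K| .
\]
These are the loss of density and the measure of the holes.

\step{Step 2 (filling the holes).}
For $y\in B^m_2$ we define a point $F(y)=y+f(y)$, with $f(y)$ vertical, as follows.
\begin{itemize}
\item If $D(y)=0$, then $F(y)$ is the point of $K$ over $y$.
\item If $D(y)\ge h/2$, then $F(y)=y$.
\item If $0<D(y)<h/2$, choose $z\in Y$ with $r(z)+|y-\pi z|<2D(y)$. The radius $2D(y)$ is good for $z$. Lemma~\ref{le:fill} gives a point $F(y)$ over $y$ with
\[
\dist(F(y),Y)<7D(y),\qquad W(F(y),2D(y))<\sigma .
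\]
\end{itemize}
The last two inequalities persist near $y$ with the same value of $f$. So we may choose $f$ to be a Borel function. Note that $|f|\le4h$.

Put $\Delta(y)=W(F(y),2D(y))$. In the first case $\Delta(y)\le h+\Theta-\theta_v(F(y))$. In the second case $\Delta(y)\le Ch$, by \eqref{eq:h} and \eqref{eq:W} with $\kappa=h$. Thus
\begin{equation}\label{eq:Delta}
\Delta\le\sigma\quad\text{on }B_2^m,\qquad\int_{B^m_{1+2H}}\Delta\dd y\le a+\sigma b+CH .
\end{equation}
We also have
\begin{equation}\label{eq:near}
|F(y)-z|\le23\,\big(r(z)+|y-\pi z|\big)\qquad\text{for all }z\in Y,\ y\in B^m_2 .
\end{equation}
Indeed, let $t=r(z)+|y-\pi z|$, so that $D(y)\le t$. If $D(y)\ge h/2$, then $|F(y)-z|\le t+h/4\le2t$. Otherwise there is $z'\in Y$ with $|F(y)-z'|\le7t$. Then $|\pi z-\pi z'|\le8t$, and $|z-z'|\le16t$ by \eqref{eq:cone}.

\step{Step 3 (a martingale of slopes).}
Call a segment $I\subset B_2^m$ of length $r\le H$ \emph{live} if $2\min_ID\le r$. Let $I$ be live, with endpoints $y_1,y_3$ and midpoint $y_2$. Then $D\le3r/2$ on $I$. We claim that
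\begin{equation}\label{eq:second}
r^{-2}|f(y_1)-2f(y_2)+f(y_3)|^2\le C\sum_{k=1}^3w(F(y_k),47r).
\end{equation}
Take $y\in I$ with $2D(y)\le r$. If $r<h$, choose $z\in Y$ with $r(z)+|y-\pi z|<r$. Then $r$ is good for $z$, so \eqref{eq:vert} holds, and $|F(y_k)-z|\le46r$ by \eqref{eq:near}. If $r\ge h$, let $z=y$. Then \eqref{eq:vert} holds by \eqref{eq:h}, because $0\in Z_\Phi$, and $|F(y_k)-z|\le5r$. In both cases the vector $F(y_1)-2F(y_2)+F(y_3)$ is vertical, and \eqref{eq:second} follows from \eqref{eq:vert} and \eqref{eq:affine}.

Fix $j\in\{1,\dots,m\}$ and $s\in[0,H]$. For $l\ge0$ let $r_l=2^{-l}H$, and cut every line parallel to $e_j$ into segments at the points where $y\cdot e_j\in s+r_l\mathbb Z$. For $y\in B^m_{1+H}$ let $I_l(y)$ be the segment containing $y$; it is unique for almost every $y$. The \emph{slope} of a segment $[y_1,y_1+re_j]$ is $(f(y_1+re_j)-f(y_1))/r$.

Let $X^j_0(y)$ be the slope of $I_0(y)$, so that $|X^j_0|\le8H$. Let $X^j_{l+1}(y)$ be the slope of $I_{l+1}(y)$ if $I_l(y)$ is live, and $X^j_{l+1}(y)=X^j_l(y)$ otherwise. The ancestors of a live segment are live, and the slope of a segment is the mean of the slopes of its halves. So the same formulas define a martingale on each segment of generation $0$ which meets $B^m_{1+H}$. Its increment vanishes on segments which are not live. On a live segment the squared increment is the left-hand side of \eqref{eq:second}.

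We apply Doob's inequality and the orthogonality of the increments, integrate over the lines, and average over $s$. In this average the endpoints and midpoints of each generation are uniformly distributed. We obtain
\[
\frac1H\int_0^H\!\!\int_{B^m_{1+H}}\sup_l|X^j_l|^2\dd y\dd s\le CH^2+C\int_{B^m_{1+2H}}\ \sum_{l:\ r_l\ge2D(y)/3}w(F(y),47r_l)\dd y .
\]
By \eqref{eq:wW} the sum is at most $C\Delta(y)$. Choose a suitable $s$ for each $j$ and put $X=\max_j\sup_l|X_l^j|$. Then \eqref{eq:Delta} gives
\begin{equation}\label{eq:X}
\int_{B^m_{1+H}}X^2\dd y\le C(a+\sigma b+H).
\end{equation}

\step{Step 4 (the area of the graph).}
By \eqref{eq:near}, $|f(y')-f(y'')|\le23|y'-y''|$ whenever $y''\in\pi K$. Hence $f$ is differentiable at each Lebesgue density point of $\pi K$ at which $f|_{\pi K}$ is differentiable, that is, almost everywhere in $\pi K$. At such a point $y$ all the segments $I_l(y)$ are live, so $X^j_l(y)\to\partial_jf(y)$. Since $\nabla f$ is bounded on $\pi K$, the area formula and \eqref{eq:X} give
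\begin{equation}\label{eq:K}
\cH^m(K_1)\le\int_{B_1^m\cap\pi K}(1+CX^2)\dd y\le\omega_m-b+C(a+\sigma b+H).
\end{equation}

\step{Step 5 (the stopped points).}
We show that
\begin{equation}\label{eq:stopped}
\cH^m\big((Y\setminus K)\cap B_1\big)\le C(a+\sigma b+H).
\end{equation}
For each $z$ in this set choose a bad radius $\rho_z>r(z)/2$. By Besicovitch's theorem, the set is covered by $C(n)$ countable families of pairwise disjoint balls $\overline B_{\rho_z}(z)$. Two centers of one family satisfy $|z-z'|>\rho_z+\rho_{z'}>\min\{r(z),r(z')\}$. So, by \eqref{eq:cone}, the discs $E_z=B^m_{\rho_z/2}(\pi z)\subset B^m_{1+H}$ of one family are disjoint. In view of \eqref{eq:X} it suffices to prove, with $\rho=\rho_z$, that
\begin{equation}\label{eq:oneball}
\cH^m(Y\cap\overline B_\rho(z))\le C\sigma|E_z\setminus\pi K|+C\int_{E_z}X^2\dd y .
\end{equation}

Suppose first that $\cH^m(Y\cap\overline B_\rho(z))<\sigma\rho^m$. By \eqref{eq:cone}, every point of $K$ over $E_z$ lies in $\overline B_\rho(z)$. Hence $|E_z\cap\pi K|\le\sigma\rho^m\le|E_z|/2$ if $\sigma$ is small, and \eqref{eq:oneball} follows.

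Otherwise $T(z,\rho)>\alpha$. Let $y\in E_z$, so that $D(y)\le5\rho/2$, and choose $l$ with $5\rho\le r_l<10\rho$. For each $j$ the segment $I_l(y)$ in direction $e_j$ is live. Its endpoints $y_1,y_3$ therefore satisfy
\[
F(y_3)-F(y_1)=r_l\big(e_j+X^j_l(y)\big).
\]
For $k=1,3$ we have $D(y_k)\le13\rho$, and $|F(y_k)-z|\le300\rho$ by \eqref{eq:near}. Now \eqref{eq:affine}, \eqref{eq:wW} and $\Delta\le\sigma$ give $q(z,\rho;e_j+X^j_l(y))\le C\sigma$. Summing over $j$ we find
\[
\alpha<T(z,\rho)\le C\sigma+CX(y)^2 .
\]
If $\sigma$ is small, it follows that $X^2\ge c$ almost everywhere on $E_z$. Since $\cH^m(Y\cap\overline B_\rho(z))\le C\rho^m$ by Theorem~\ref{th:NV}, this proves \eqref{eq:oneball}.

\step{Step 6 (the remaining singular points).}
We show that
\begin{equation}\label{eq:dust}
\cH^m\big((Z\setminus K)\cap B_1\big)\le C(b+H).
\end{equation}
For $z$ in this set let now $\rho_z=\min\{h,\dist(z,K)\}$. Then $|B^m_{\rho_z}(\pi z)\setminus\pi K|\ge c\rho_z^m$. If $\dist(z,K)\le h$, this is Lemma~\ref{le:holes}. Otherwise, by \eqref{eq:h}, no point of $K$ lies over $B^m_{h/2}(\pi z)$.

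By Vitali's lemma there are points $z_k$, with radii $\rho_k=\rho_{z_k}$, such that the discs $B^m_{\rho_k}(\pi z_k)$ are disjoint and every $z$ satisfies $\rho_z\le2\rho_k$ and $|\pi z-\pi z_k|\le3\rho_k$ for some $k$. Then $|z-z_k|\le15\rho_k$. If $\rho_k\ge h/2$, this follows from \eqref{eq:h}. Otherwise we apply \eqref{eq:cone} to points of $K$ nearest to $z$ and to $z_k$. By Theorem~\ref{th:NV}, the left-hand side of \eqref{eq:dust} is at most
\[
C\sum_k\rho_k^m\le C|B^m_{1+h}\setminus\pi K|\le C(b+H).
\]

\step{Step 7 (conclusion).}
Let $M\ge1/\eta$ and $t=(\Theta-\theta_v)_+$. On $Y$ we have $t\le\eta$, hence $e^{-Mt}\le1-t/(2\eta)$. On $Z\setminus Y$ we have $e^{-Mt}\le e^{-M\eta}$. Also $\theta_v-\Theta\le h-t$ on $Z$. From \eqref{eq:K}, \eqref{eq:stopped} and \eqref{eq:dust} we get
\[
e^{-Mh}\int_{Z\cap B_1}e^{M(\theta_v-\Theta)}\dd\cH^m\le\omega_m+\Big(C-\frac1{2\eta}\Big)a+\big(C\sigma+Ce^{-M\eta}-1\big)b+CH .
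\]
We choose $\sigma$, $\eta$ and $M_0$, in this order, so that both brackets are negative. Letting $i\to\infty$ ends the proof.
\end{proof}

\subsection{Global case}

\begin{proof}[Proof of Theorem~\ref{th:usc}]
Let $\nu_i=e^{M\theta_{u_i}}\cH^m\llcorner S_{m,\eps}(u_i)$ and $\mu=\cH^m\llcorner S_{m,\eps}(u)$. By Theorem~\ref{th:NV}, $\nu_i(B_r(z))\le Ce^{M\Lambda}r^m$ for $z$ in a compact subset of $\Omega$ and $r$ small. It is enough to show that every weak limit $\nu$ of a subsequence satisfies $\nu\le e^{M\theta_u}\mu$.

The measure $\nu$ obeys the same growth bound and is supported in $S_{m,\eps}(u)$. So $\nu=g\mu$ for a bounded Borel function $g$. Since $S_{m,\eps}(u)$ is rectifiable, at $\mu$-almost every $z$ we have
\[
g(z)=\lim_{r\to0}\frac{\nu(B_r(z))}{\omega_mr^m}.
\]
Moreover $\mu$-almost every $z$ lies outside $S_{m-1}(u)$, a set which we take to be empty if $m=0$. Fix a point $z$ with both properties. There are $r_j\to0$ such that $u(z+r_j\,\cdot)$ converges to a tangent map $\Phi$ invariant along an $m$-plane. We have $0\in Z_\Phi$ and $\theta_\Phi(0)=\theta_u(z)$.

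Choose $i(j)$ so large that $v_j=u_{i(j)}(z+r_j\,\cdot)\to\Phi$ in $W^{1,2}(B_8)$ and $\nu_{i(j)}(B_{r_j}(z))\ge\nu(B_{r_j}(z))-r_j^m/j$. For large $j$ the map $v_j$ is admissible, and the part in $B_1$ of the rescaled stratum of $u_{i(j)}$ is contained in $Z_{v_j}$. Proposition~\ref{pr:local} gives $g(z)\le e^{M\theta_u(z)}$.
\end{proof}

\section{Boundary behavior for data in \texorpdfstring{$W^{1,2}$}{W(1,2)}}\label{s:bdry}

In this section $\pi_1(\cN)$ is finite, and $u$ is a minimizer in the unit ball $B$ with trace $\vp\in W^{1,2}(\partial B,\cN)$. For $n\ge4$ the singular set may reach the boundary. We show that its measure cannot concentrate there, and that $\vp$ is a strong limit of the traces of $u$ on smaller spheres.

We may assume that $\cN$ is simply connected. Indeed, extend $u$ to $B_2$ by $\vp(x/|x|)$ and lift it to the compact universal cover \cite{BC}. The lift is radially constant outside $B$, so its trace on $\partial B$ is a $W^{1,2}$ lift of $\vp$. It is a minimizer in $B$, because competitors project to competitors.

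\subsection{Local estimates}
For $x\in\partial B$ and small $r$ let $D_r(x)=B\cap B_r(x)$ and $\Sigma_r(x)=\partial B\cap B_r(x)$. Put
\[
e(x,r)=r^{2-n}\int_{D_r(x)}|\nabla u|^2,\qquad\beta_p(x,r)=\Big(r^{p+1-n}\int_{\Sigma_r(x)}|\nabla\vp|^p\Big)^{1/p}.
\]

\begin{lemma}\label{le:bdry}
There are $r_0,C>0$ and $p\in(2,4)$, depending only on $n$ and $\cN$, such that for $r\le r_0$:
\begin{enumerate}
\item $e(x,r)\le C(1+\beta_2(x,2r)^2)$;
\item $\big(r^{p-n}\int_{D_r(x)}|\nabla u|^p\big)^{2/p}\le C\big(e(x,2r)+\beta_2(x,4r)^2\big)$;
\item for each $\tau>0$ there are $A\ge2$ and $\delta>0$, depending only on $n,\cN,\tau$, such that $r\le\delta$ and $e(x,r)>\tau$ imply $\beta_{3/2}(x,Ar)\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorem 5.7(2)]{MMS}.

For (2) we use the interior and boundary Caccioppoli inequalities of \cite[Proposition 5.10]{MMS}. The latter reads
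\[
\int_{D_\rho(x')}|\nabla u|^2\le C\rho^{-2}\int_{D_{2\rho}(x')}|u-\bar\vp|^2+C\int_{D_{2\rho}(x')}|\nabla\bar\vp|^2,
\]
where $x'\in\partial B$ and $\bar\vp$ is any $\R^d$-valued extension of $\vp$. The Sobolev--Poincar\'e inequality and Gehring's lemma \cite[Chapter V]{Gi} bound the left-hand side of (2) by
\[
Ce(x,2r)+C\Big(r^{p-n}\int_{D_{2r}(x)}|\nabla\bar\vp|^p\Big)^{2/p},
\]
for some $2<p<\frac{2n}{n-1}$. In this range $W^{1,2}$ embeds in the trace space $W^{1-1/p,p}$ in dimension $n-1$. So $\bar\vp$ can be chosen to make the last term at most $C\beta_2(x,4r)^2$.

For (3), by \cite[Lemma 7.3]{MMS} there is $\rho\in(0,\frac12)$ such that $\rho^{2-n}\int_{B_\rho^+}|\nabla v|^2<\tau$ for every minimizer $v$ in the unit half-ball which is constant on the flat boundary. Let $A=2/\rho$. If (3) failed for a sequence $\delta_j\to0$, we would rescale by $r_j/\rho$. The rescaled domains converge in $C^1$ to the half-ball of radius $2$. The rescaled boundary maps subconverge to a constant, and they are bounded in $W^{1,3/2}\cap L^\infty\subset W^{2/3,2}$. Under these conditions \cite[Proposition 6.3]{MMS} gives a subsequence which converges strongly on smaller half-balls to a minimizer. This contradicts the choice of $\rho$.
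\end{proof}

\subsection{The singular set near the boundary}

\begin{proposition}\label{pr:tight}
If $u_i$ are minimizers in $B$ whose traces converge in $W^{1,2}(\partial B)$, then
\[
\lim_{t\to1}\ \sup_i\ \cH^{n-3}(\sing u_i\setminus B_t)=0 .
\]
\end{proposition}

\begin{proof}
Let $G_\vp=(\mathbf M|\nabla\vp|^{3/2})^{2/3}$, where $\mathbf M$ is the Hardy--Littlewood maximal operator on $\partial B$. Let $r$ be small, and let $z\in\sing u$ satisfy $r/4\le1-|z|\le r/2$. For every $x\in\Sigma_{r/4}(z/|z|)$ we have $B_{r/4}(z)\subset D_r(x)$, so $e(x,r)\ge4^{2-n}\eps_0$. By Lemma~\ref{le:bdry}(3), $G_\vp(x)\ge c/r$.

Take a maximal $r/100$-separated set of such points $z$. The corresponding caps have bounded overlap. By Theorem~\ref{th:NV}, each ball $B_{r/100}(z)$ carries singular measure at most $Cr^{n-3}$. Therefore
\[
\cH^{n-3}\big(\sing u\cap\{r/4\le1-|z|\le r/2\}\big)\le Cr^{-2}\,\cH^{n-1}\big(\{G_\vp\ge c/r\}\big).
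\]
Summing over $r=2^{1-l}(1-t)$, $l\ge0$, we obtain for $t$ close to $1$
\[
\cH^{n-3}(\sing u\setminus B_t)\le C\int_{\{G_\vp\ge c/(1-t)\}}G_\vp^2\dd\cH^{n-1}.
\]
By Minkowski's inequality and the maximal theorem in $L^{4/3}$, we have $\|G_\vp-G_\psi\|_{L^2}\le C\|\nabla\vp-\nabla\psi\|_{L^2}$. Along a convergent sequence of traces the functions $G_{\vp}^2$ are thus uniformly integrable.
\end{proof}

\subsection{Traces on concentric spheres}

\begin{proposition}\label{pr:traces}
There are $t_j\nearrow1$ such that $u(t_j\,\cdot)|_{\partial B}\to\vp$ strongly in $W^{1,2}(\partial B)$.
\end{proposition}

\begin{proof}
Let $g\colon B\to\R^d$ be the harmonic extension of $\vp$, and let $E=\int_{\partial B}|\nabla\vp|^2$. By expansion in spherical harmonics, $\int_{\partial B_t}|\nabla g|^2\le CE$, and $g(t\,\cdot)\to\vp$ in $W^{1,2}(\partial B)$ as $t\to1$. Put $v=u-g$ and
\[
I(s)=\frac1s\int_{B\setminus B_{1-s}}|\nabla_Tv|^2\dd x .
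\]
It suffices to show that $I(s)\to0$ as $s\to0$.

Differentiating \eqref{eq:mono} gives, for almost every $t$,
\[
\int_{\partial B_t}\big(|\nabla_Tu|^2-|\partial_ru|^2\big)=\frac{n-2}t\int_{B_t}|\nabla u|^2\ge0 .
\]
So the tangential derivatives control the whole gradient:
\begin{equation}\label{eq:rellich}
\frac1s\int_{B\setminus B_{1-s}}\big(|\nabla u|^2+|\nabla v|^2\big)\le C\big(I(s)+E\big).
\end{equation}

Fix $\kappa\in(0,\frac14)$ and $\tau>0$, and let $A,\delta$ be as in Lemma~\ref{le:bdry}(3). Let $r$ be small, and let $x$ run over a maximal $r/4$-separated subset of $\partial B$. The sets $D_{r/2}(x)$ cover $B\setminus B_{1-\kappa r}$. In $D_r=D_r(x)$ write $v=v_1+v_2$, where $v_1\in W^{1,2}_0(D_r)$ and $v_2$ is harmonic.

The function $v_2$ vanishes on $\Sigma_r(x)$, and hence so does $\nabla_Tv_2$. By the boundary $C^2$ estimate for harmonic functions,
\begin{equation}\label{eq:v2}
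\int_{D_{r/2}\setminus B_{1-\kappa r}}|\nabla_Tv_2|^2\le C\kappa^3\int_{D_r}|\nabla v_2|^2\le C\kappa^3\int_{D_r}|\nabla v|^2 .
\end{equation}
The function $v_1$ is the difference between $u$ and its harmonic replacement in $D_r$. Hence $|v_1|\le C$ and $\int|\nabla v_1|^2\le\int_{D_r}|\nabla u|^2$. By the harmonic map equation, $|\Delta v_1|\le C|\nabla u|^2$.

Suppose first that $e(x,2r)\le\tau$. Then $\int|v_1|^2\le C\tau r^n$ by Poincar\'e's inequality. Test the equation of $v_1$ with $v_1$, and use H\"older's inequality and Lemma~\ref{le:bdry}(2). With $\gamma=1-2/p$ this gives
\begin{equation}\label{eq:v1good}
\int_{D_r}|\nabla v_1|^2\le C\int_{D_r}|\nabla u|^2|v_1|\le C\tau^\gamma\Big(\int_{D_{2r}}|\nabla u|^2+r\int_{\Sigma_{4r}(x)}|\nabla\vp|^2\Big).
\end{equation}

Suppose next that $e(x,2r)>\tau$. Lemma~\ref{le:bdry}(3) gives $r^{n-3}\le C_\tau\int_{\Sigma_{2Ar}(x)}|\nabla\vp|^2$. By Lemma~\ref{le:bdry}(1),
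\begin{equation}\label{eq:v1bad}
\int_{D_r}|\nabla v_1|^2\le C_\tau\,r\int_{\Sigma_{2Ar}(x)}|\nabla\vp|^2 .
\end{equation}
These caps have bounded overlap, and their union has measure at most $C_\tau r^2E$. So the terms \eqref{eq:v1bad} add up to $o(r)$ as $r\to0$.

Choose $\tau$ with $\tau^\gamma=\kappa^3$. Summing \eqref{eq:v2}, \eqref{eq:v1good} and \eqref{eq:v1bad} over $x$ and using \eqref{eq:rellich}, we get
\[
I(\kappa r)\le C\kappa^2\big(I(2r)+E\big)+o(1)\qquad\text{as }r\to0,
\]
with $C$ independent of $\kappa$. If $C\kappa^2\le\frac12$, iteration shows that $I$ is bounded near $0$, and then that $\limsup_{s\to0}I(s)\le2C\kappa^2E$. Now let $\kappa\to0$.
\end{proof}

\section{Hardt and Lin's stability for generic boundary data}\label{s:generic}

Let $\cX$ be as in Theorem~\ref{th:generic}, which is contained in the following result.

\begin{theorem}[Generic stability of singularities]\label{th:full}
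Every $\vp$ in a dense $G_\delta$ subset of $\cX$ has a unique minimizer $u$. Moreover, if $\vp_i\to\vp$ in $\cX$ and $u_i$ is a minimizer with trace $\vp_i$, then:
\begin{enumerate}
\item each $z\in\sing u$ is a limit of points $z_i\in\sing u_i$ with $\theta_{u_i}(z_i)\to\theta_u(z)$;
\item for all $0\le m\le n-3$ and all rational $\eps\in(0,1)$, the measures $\cH^m\llcorner S_{m,\eps}(u_i)$ converge to $\cH^m\llcorner S_{m,\eps}(u)$ as Radon measures in $B$;
\item $d_W(\cH^{n-3}\llcorner\sing u_i,\cH^{n-3}\llcorner\sing u)\to0$.
\end{enumerate}
\end{theorem}

Let $\cM(\psi)$ be the set of minimizers with trace $\psi\in\cX$. It is not empty, because $\psi(x/|x|)$ has finite energy. We need two standard facts.

First, if $\psi_i\to\psi$ in $\cX$ and $v_i\in\cM(\psi_i)$, then a subsequence of $v_i$ converges in $W^{1,2}(B)$ to an element of $\cM(\psi)$. Indeed, joining $\psi$ to $\psi_i$ in a thin shell by Luckhaus' lemma \cite{Lu} shows that the least energy is upper semicontinuous in the boundary map. So weak limits are minimizers, and the energies converge.

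Second, \eqref{eq:Lambda} holds with $\Lambda$ locally uniform on $\cX$. In case (a) the constant is universal. In case (b), by the first fact and boundary regularity \cite{SU2}, all minimizers with traces near a given map are smooth up to the boundary in a fixed collar, with uniformly bounded gradients there.

\begin{lemma}\label{le:expose}
For every $\psi\in\cX$ and $v\in\cM(\psi)$ there are $\psi_j\to\psi$ in $\cX$ such that $\cM(\psi_j)$ consists of a single map $v_j$, and $v_j\to v$ in $W^{1,2}(B)$.
\end{lemma}

\begin{proof}
Let $v_j=v(t_j\,\cdot)$ with $t_j\nearrow1$, and let $\psi_j$ be its trace. In case (a) we choose $t_j$ by Proposition~\ref{pr:traces}. In case (b) any sequence close enough to $1$ will do. Then $\psi_j\to\psi$ in $\cX$.

Suppose that $v'$ is a minimizer in $B_{t_j}$ with the same trace as $v$. Extended by $v$, it is a minimizer in $B$. The maps $v$ and $v'$ are smooth outside a closed set of dimension at most $n-3$, whose complement is connected, and they agree on an open set. By unique continuation \cite{Sa} they coincide.
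\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:full}]
Since $\cX$ is separable, we may work in an open subset of $\cX$ on which $\Lambda$ is fixed.

\step{Step 1 (uniqueness).}
The diameter of $\cM(\psi)$ in $W^{1,2}(B)$ is upper semicontinuous in $\psi$. It vanishes on a dense set by Lemma~\ref{le:expose}. Hence it vanishes on a dense $G_\delta$ set.

\step{Step 2 (generic continuity).}
Let $J$ be a bounded functional on minimizers which is upper semicontinuous for strong convergence. Then $\bar J(\psi)=\max_{\cM(\psi)}J$ is upper semicontinuous. By Baire's theorem it is continuous at the points of a dense $G_\delta$ set. Let $\vp$ be such a point with $\cM(\vp)=\{u\}$, and let $\vp_i,u_i$ be as in the statement. Then $u_i\to u$, so $\limsup J(u_i)\le J(u)$.

By Lemma~\ref{le:expose} and the semicontinuity of $J$ at $u_i$, there are $\psi_i$ within distance $1/i$ of $\vp_i$ such that $\bar J(\psi_i)\le J(u_i)+1/i$. Since $\bar J(\psi_i)\to\bar J(\vp)=J(u)$, we conclude that $J(u_i)\to J(u)$.

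We apply this to the countably many functionals
\[
J(v)=\max_B\,\zeta\,\theta_v\qquad\text{and}\qquad J(v)=\int_{S_{m,\eps}(v)}\zeta\,e^{M\theta_v}\dd\cH^m .
\]
Here $\eps$ is rational, $M\in\{M_0,M_0+1\}$, and $\zeta$ runs over a countable dense family of nonnegative functions in $C_c(B)$. The functionals of the second kind are upper semicontinuous by Theorem~\ref{th:usc}. We obtain a dense $G_\delta$ set of maps $\vp$ at which all of them converge. By approximation they then converge for every nonnegative $\zeta\in C_c(B)$.

Taking $0\le\zeta\le1$ with $\zeta(z)=1$ and small support in the functionals of the first kind, and using the upper semicontinuity of the density, we get (1).

\step{Step 3 (removing the weight).}
Let $\mu=\cH^m\llcorner S_{m,\eps}(u)$. Let $\lambda_i$ be the image of $\cH^m\llcorner S_{m,\eps}(u_i)$ in $B\times[0,\Lambda]$ under $z\mapsto(z,\theta_{u_i}(z))$, and let $\lambda$ be a weak limit of a subsequence. It is supported in $\{(z,t):t\le\theta_u(z)\}$. By Step~2,
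\[
\int\zeta(z)e^{Mt}\dd\lambda=\int\zeta\,e^{M\theta_u}\dd\mu\qquad\text{for }M=M_0,\ M_0+1 .
\]
This is an equality of Radon measures on $B$, so it holds for all bounded Borel $\zeta$ with compact support. Use it with $\zeta$ and $M_0$, then with $\zeta e^{-\theta_u}$ and $M_0+1$, and subtract:
\[
\int\zeta(z)\,e^{M_0t}\big(1-e^{t-\theta_u(z)}\big)\dd\lambda=0 .
\]
Hence $t=\theta_u(z)$ for $\lambda$-almost every $(z,t)$. It follows that the projection of $\lambda$ to $B$ is $\mu$. This proves (2).

\step{Step 4 (up to the boundary).}
Take $m=n-3$ and a small $\eps$ in (2). This gives convergence of the singular measures inside $B$. No mass concentrates at $\partial B$: in case (a) by Proposition~\ref{pr:tight}, and in case (b) because of the collar. So the measures are finite and converge weakly on $\overline B$, which is equivalent to (3).
\end{proof}

\section{Almgren and Lieb's linear law: failure for the lower strata}\label{s:counter}

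We identify $\R^4$ with the quaternions $\Hq$, with basis $e_0,\dots,e_3=1,\mathbf i,\mathbf j,\mathbf k$, and $\Sp^2$ with the unit sphere of $\Imag\Hq=\R^3$. For $v\in\Sp^2$, left multiplication by $v$ is an orthogonal complex structure on $\Hq$. Let $\Psi(x)=\Imag x/|\Imag x|$.

\subsection{Minimizers singular along a curve}

\begin{lemma}\label{le:calib}
Let $\Omega\subset\Hq$ be a bounded smooth domain. Suppose that $U\in W^{1,2}(\Omega,\Sp^2)$ satisfies, almost everywhere,
\begin{equation}\label{eq:CR}
\mathrm dU(U\xi)=U\times\mathrm dU(\xi)\qquad\text{for all }\xi\in\Hq .
\end{equation}
Then $U$ is a minimizer.
\end{lemma}

\begin{proof}
For $v\in W^{1,2}(\Omega,\R^3)$ let
\[
\mathcal L(v)=\sum_{a=1}^3\sum_{b=0}^3\big\langle e_a,\ \mathrm dv(e_b)\times\mathrm dv(e_ae_b)\big\rangle .
\]
This is a combination of $2\times2$ minors of $\nabla v$ with constant coefficients, so its integral depends only on the trace of $v$. If $|v|=1$, all the cross products are parallel to $v$. Hence
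\[
\mathcal L(v)=\sum_b\big\langle v,\mathrm dv(e_b)\times\mathrm dv(ve_b)\big\rangle=\sum_b\big\langle v\times\mathrm dv(e_b),\mathrm dv(ve_b)\big\rangle .
\]
As $(ve_b)_b$ is an orthonormal basis of $\Hq$, we obtain
\[
|\nabla v|^2=\mathcal L(v)+\frac12\sum_b\big|\mathrm dv(ve_b)-v\times\mathrm dv(e_b)\big|^2 .
\]
The last term vanishes for $v=U$.
\end{proof}

\begin{lemma}\label{le:slice}
Let $F(x)=\sum_{l\ge0}x^lc_l$, $c_l\in\Hq$, converge on $\Hq$. Assume that $F$ maps an open set $V$ diffeomorphically onto its image. Then $U=\Psi\circ(F|_V)^{-1}$ satisfies \eqref{eq:CR} outside the curve $F(V\cap\R)$. For $t\in V\cap\R$, the blow-ups of $U$ at $F(t)$ converge to $x\mapsto\Psi(xF'(t)^{-1})$, and this map is translation invariant exactly along the line $\R F'(t)$.
\end{lemma}

\begin{proof}
Let $x=t+sv$ with $s>0$ and $v=\Psi(x)$. Then $x^l=\alpha_l(t,s)+v\,\beta_l(t,s)$ with real polynomials $\alpha_l,\beta_l$. Split $\Hq$ into the plane $\Pi$ spanned by $1$ and $v$, and its orthogonal complement. Both planes are invariant under left multiplication by $v$. We have
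\[
\begin{aligned}
&\mathrm dF(\xi)=\xi\sum_ll\,x^{l-1}c_l,&&\mathrm d\Psi(\xi)=0&&\text{for }\xi\in\Pi,\\
&\mathrm dF(\xi)=\xi\sum_ls^{-1}\beta_lc_l,&&\mathrm d\Psi(\xi)=\xi/s&&\text{for }\xi\in\Pi^\perp .
\end{aligned}
\]
On each plane $\mathrm dF$ is a right multiplication, so $\mathrm dF$ commutes with left multiplication by $v$. Moreover $\Psi$ satisfies \eqref{eq:CR}, because $v\xi=v\times\xi$ for $\xi\in\Pi^\perp$. By the chain rule, $U$ satisfies \eqref{eq:CR}. At a real point $t$ we have $\mathrm dF(\xi)=\xi F'(t)$ for all $\xi$, which gives the last assertion.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
(1) For integers $\ell\ge0$ let
\[
F_\ell(x)=\cos x+(\sin x)\,\mathbf i+e^{-\ell^2}(\sin\ell x)\,\mathbf j .
\]
These maps are of the form in Lemma~\ref{le:slice}, and they are defined on $\Hq/2\pi\mathbb Z$. The map $F_0$ embeds the circle $\R/2\pi\mathbb Z$ and has invertible differential along it. So it embeds a closed tube $\{|\Imag x|\le2s_0\}$. Let
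\[
\Omega=F_0\big(\{|\Imag x|<s_0\}\big).
\]
As $\ell\to\infty$, we have $F_\ell\to F_0$ in $C^\infty$ on the larger tube. For large $\ell$, therefore, $F_\ell$ embeds this tube, its image contains $\overline\Omega$, and $F_\ell^{-1}\to F_0^{-1}$ in $C^\infty(\overline\Omega)$.

The maps $U_\ell=\Psi\circ F_\ell^{-1}$ belong to $W^{1,2}(\Omega,\Sp^2)$. They are minimizers by Lemmas~\ref{le:calib} and~\ref{le:slice}. Their traces are smooth and converge in $C^\infty(\partial\Omega)$. The singular set of $U_\ell$ is the curve
\[
\Gamma_\ell=\big\{(\cos t,\ \sin t,\ e^{-\ell^2}\sin\ell t,\ 0):t\in\R\big\}\subset\Omega .
\]

The map $u_\ell=(U_0,U_\ell)$ is a minimizer into $\Sp^2\times\Sp^2$, because both components are. The curves $\Gamma_0$ and $\Gamma_\ell$ meet at the $2\ell$ points where $\sin\ell t=0$, and at each of them they have different tangent lines. By Lemma~\ref{le:slice}, the two components of the tangent map of $u_\ell$ at such a point have no common direction of invariance. Hence $\cH^0(S_0(u_\ell))\ge2\ell$.

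(2) Write the points of $\R^n$ as $(x,x_4,\dots,x_{n-1})$, where $x=(x_0,\dots,x_3)\in\Hq$. Let now $F_\ell(x)=x+e^{-\ell^2}(\sin\ell x)\,\mathbf j$, restricted to $\overline B{}^4_2$. For large $\ell$ the map $U_\ell=\Psi\circ F_\ell^{-1}$ is a minimizer in $B_1^4$, with bounded energy. Let $u_\ell$ be the map with the $n-m-2$ components
\[
\Psi(x),\qquad U_\ell(x),\qquad\frac{(x_1,x_2,x_a)}{|(x_1,x_2,x_a)|}\quad(4\le a\le n-m-1).
\]
By Fubini's theorem a minimizer remains one when idle variables are added. So $u_\ell$ is a minimizer in $B^n_1$. Consider the parallel $m$-planes
\[
\{x_0=\pi k/\ell,\ \ x_1=\dots=x_{n-m-1}=0\},\qquad k\in\mathbb Z .
\]
At each of their points in $B^n_1$, the tangent map of $u_\ell$ is invariant only in the last $m$ coordinate directions. Hence $\cH^m(S_m(u_\ell)\cap B_{1/2})\ge c\,\ell$.
\end{proof}

\section{Final remarks}\label{s:final}

\subsection{Other domains}
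Theorem~\ref{th:usc} holds in every domain. By Baire's theorem and Step~3 of the proof of Theorem~\ref{th:full}, in every domain the singular measure is locally stable at a generic point of the compact space of minimizers satisfying \eqref{eq:Lambda}, with the $W^{1,2}_\loc$ topology. The ball is used to pass from generic minimizers to generic boundary maps, through the dilations in Lemma~\ref{le:expose}. We do not know whether that lemma holds in an arbitrary fixed domain.

\subsection{Generic tangent maps}
Theorem~\ref{th:full} says that all singularities of a generic minimizer persist, with their densities. It does not say which singularities are persistent. In view of \cite{XLi}, one may expect that a generic minimizer into $\Sp^k$ has a singular set of dimension at most $n-k-1$. We have not proved this.

\subsection{The lower strata}
In the examples of Section~\ref{s:counter} the points of $S_0$ lie on a singular curve, and they can be told apart from its other points only at very small scales. This is why they escape every fixed quantitative stratum $S_{0,\eps}$. The construction uses a product target, and it leaves open whether \eqref{eq:conj} holds for all $n$ and $k$ when $\cN=\Sp^2$.

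\begin{thebibliography}{99}

\bibitem{AL} F.~J. Almgren, Jr. and E.~H. Lieb. Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds. \emph{Ann. of Math. (2)}, 128:483--530, 1988.

\bibitem{BC} F.~Bethuel and D.~Chiron. Some questions related to the lifting problem in Sobolev spaces. \emph{Contemp. Math.}, 446:125--152, 2007.

\bibitem{BHS} G.~Bor, L.~Hern\'andez-Lamoneda, and M.~Salvai. Orthogonal almost-complex structures of minimal energy. \emph{Geom. Dedicata}, 127:75--85, 2007.

\bibitem{BCL} H.~Brezis, J.-M. Coron, and E.~H. Lieb. Harmonic maps with defects. \emph{Comm. Math. Phys.}, 107:649--705, 1986.

\bibitem{DS} G.~David and S.~Semmes. Singular integrals and rectifiable sets in $\R^n$. \emph{Ast\'erisque}, 193, 1991.

\bibitem{Fort} M.~K. Fort, Jr. Points of continuity of semi-continuous functions. \emph{Publ. Math. Debrecen}, 2:100--102, 1951.

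\bibitem{GSS} G.~Gentili, S.~Salamon, and C.~Stoppato. Twistor transforms of quaternionic functions and orthogonal complex structures. \emph{J. Eur. Math. Soc.}, 16:2323--2353, 2014.

\bibitem{Gi} M.~Giaquinta. \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Princeton University Press, 1983.

\bibitem{HS} A.~Halavati and L.~Spolaor. Higher regularity and analyticity of $C^{1,\alpha}$ singular strata. arXiv:2612.20558.

\bibitem{HL} R.~Hardt and F.-H. Lin. Stability of singularities of minimizing harmonic maps. \emph{J. Differential Geom.}, 29:113--123, 1989.

\bibitem{JK} W.~J\"ager and H.~Kaul. Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems. \emph{J. Reine Angew. Math.}, 343:146--161, 1983.

\bibitem{SLi} S.~Li. Stability of minimising harmonic maps under $W^{1,p}$ perturbations of boundary data: $p\ge2$. arXiv:1810.10599.

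\bibitem{XLi} X.~Li. Isolated singularities of harmonic maps with generic boundary data. arXiv:2609.29994.

\bibitem{LW} Y.~Li and Z.~Wang. Generic regularity of minimal hypersurfaces in dimension 8. arXiv:2012.05401.

\bibitem{Lin} F.-H. Lin. A remark on the map $x/|x|$. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 305:529--531, 1987.

\bibitem{Lu} S.~Luckhaus. Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold. \emph{Indiana Univ. Math. J.}, 37:349--367, 1988.

\bibitem{MMS} K.~Mazowiecka, M.~Mi\'skiewicz, and A.~Schikorra. On the size of the singular set of minimizing harmonic maps. arXiv:1811.00515.

\bibitem{MS} K.~Mazowiecka and P.~Strzelecki. The Lavrentiev gap phenomenon for harmonic maps into spheres holds on a dense set of zero degree boundary data. \emph{Adv. Calc. Var.}, 10:303--314, 2017.

\bibitem{NV} A.~Naber and D.~Valtorta. Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps. \emph{Ann. of Math. (2)}, 185:131--227, 2017.

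\bibitem{Ng} H.-M. Nguyen. Some new characterizations of Sobolev spaces. \emph{J. Funct. Anal.}, 237:689--720, 2006.

\bibitem{Sa} J.~H. Sampson. Some properties and applications of harmonic mappings. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 11:211--228, 1978.

\bibitem{SU1} R.~Schoen and K.~Uhlenbeck. A regularity theory for harmonic maps. \emph{J. Differential Geom.}, 17:307--335, 1982.

\bibitem{SU2} R.~Schoen and K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.}, 18:253--268, 1983.

\bibitem{Si} L.~Simon. \emph{Theorems on regularity and singularity of energy minimizing maps}. Birkh\"auser, 1996.

\end{thebibliography}
\end{document}
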